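# Directional Errors of Stepwise F Tests for Comparing Normal Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a stepwise procedure finds that two means differ, investigators also report which one is larger. Whether wrong directions can be added to type I errors without exceeding the nominal level is a long-standing question for the one-way layout. We answer it in the negative for the Ryan–Einot–Gabriel–Welsch multiple F test and for the closed F test of treatments against a control. At every level, both fail in balanced designs with sufficiently many groups. The multiple F test also fails in unbalanced designs with any number $k\ge4$ of groups. The main tool is a geometric condition that is necessary and sufficient for control when all means but one are equal. In unbalanced designs, the error rate of two related procedures can approach $2\alpha-\alpha^2$. By contrast, the balanced multiple range test with known variance keeps its level whenever the means take two values. Type I errors are counted throughout over all the homogeneity hypotheses that a procedure tests.

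**Keywords:** Closed testing; Directional error; Familywise error rate; Multiple F test; One-way layout.

## 1. Introduction

Comparisons of several treatments rarely end with the statement that two of them differ. The observed sign is reported as well, and a wrong sign is called a directional, or type III, error. Single-step procedures derived from simultaneous confidence intervals protect against such errors automatically. Stepwise procedures are more powerful, but their justification through the closure principle (Marcus et al., 1976) concerns only true null hypotheses.

Shaffer (1980) proved that Holm's procedure controls type I and directional errors together for independent statistics under distributional conditions. Finner (1999) extended her result to a large class of stepwise and closed procedures. His results cover the closed F test in orthogonal regression designs, the modified S-method, and Fisher's least significant difference test for three means. Guo and Romano (2015) and Grandhi et al. (2019) constructed procedures with control under certain forms of dependence. Heller and Solari (2024) obtained directional guarantees by applying closed testing to conditional p-values.

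These results leave out the classical step-down procedures for four or more means, whose statistics are dependent and whose hypotheses are logically related. The best known are the multiple F and multiple range tests of Ryan (1960), Einot and Gabriel (1975) and Welsch (1977); see Hochberg and Tamhane (1987). The closest earlier work is that of Westfall et al. (2013), who studied the combined error rate of closed tests numerically. They found excess errors for nearly collinear comparisons, but none for the usual analysis of variance contrasts. To our knowledge, neither a proof nor a counterexample has been given for the multiple F test.

This paper shows that the multiple F test does not control the combined error rate. Imbalance and collinearity are not needed: the failure occurs with equal sample sizes, at every level, and for every number of replicates. The cause is that a set of means can pass an F test while one of its members lies far from the rest. That member can then be declared larger than a group whose true mean is higher.

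Section 2 introduces the procedures and the error rate. Section 3 presents the results, and Section 4 gives numerical examples. Section 5 discusses what remains open. All proofs are in the Supplementary Materials.

## 2. Preliminaries

### 2.1 Notations and assumptions

We observe independent sample means $X_i\sim N(\mu_i,\sigma^2/n_i)$ for $i\in[k]=\{1,\dots,k\}$, where $k\ge3$. The pooled variance $S^2$ is independent of $X$, and $\nu S^2/\sigma^2\sim\chi^2_\nu$ with $\nu=\sum_i(n_i-1)$. Known variance is included as the case $\nu=\infty$, $S=\sigma$. The design is *balanced* if all $n_i$ equal a common $n$. The nominal level is $\alpha\in(0,1)$.

For $J\subseteq[k]$ with $|J|\ge2$, let $H_J$ state that the means $\mu_i$, $i\in J$, are equal. For $x\in\mathbb R^k$ put
$$
\bar x_J=\frac{\sum_{i\in J}n_ix_i}{\sum_{i\in J}n_i},\qquad Q_J(x)=\sum_{i\in J}n_i(x_i-\bar x_J)^2,
$$
and write $Q_J=Q_J(X)$. Note that $Q_J(x)$ is nondecreasing in $J$.

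A step-down procedure has a family $\mathcal J$ of index sets and a local test of level $\alpha_{|J|}$ for each $J\in\mathcal J$. It rejects $H_I$, $I\in\mathcal J$, when the local tests reject $H_J$ for all $J\supseteq I$. If $H_{\{i,j\}}$ is rejected and $X_i>X_j$, it declares $\mu_i>\mu_j$.

The local F test rejects when $Q_J>c_{|J|}S^2$. Here $c_p$ is $p-1$ times the upper $\alpha_p$ quantile of $F_{p-1,\nu}$. We study two procedures based on it.

* The **multiple F test** uses all sets $J$ with $|J|\ge2$, and the standard levels
$$
\alpha_p=1-(1-\alpha)^{p/k}\quad(2\le p\le k-2),\qquad \alpha_{k-1}=\alpha_k=\alpha. \tag{2.1}
$$
* The **closed F test with a control** uses the sets that contain group 1, and $\alpha_p=\alpha$ for all $p$.

Both control the type I familywise error rate at level $\alpha$ (Hochberg and Tamhane, 1987). In both cases
$$
p\alpha/k\le\alpha_p\le\alpha. \tag{2.2}
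$$

The *combined error rate* is
$$
\mathrm{CER}(\mu)=\mathbb P_\mu\{\text{some true }H_I,\ I\in\mathcal J,\text{ is rejected, or some declared direction is false}\}.
$$
A procedure controls directional errors if $\mathrm{CER}(\mu)\le\alpha$ for all $\mu$ and $\sigma$.

### 2.2 Impact of a nearby group

Let $G=\{1,\dots,k-1\}$, and consider the means $\mu^\delta=(0,\dots,0,\delta)$ with $\delta>0$. As $\delta\to\infty$, the true hypothesis $H_G$ is rejected with probability tending to $\alpha$. The whole error allowance is therefore spent.

At a finite distance, group $k$ has two effects. First, it can prevent the rejection of $H_G$, because the global test must also reject. This happens on the event
$$
\mathcal R=\{Q_G>c_{k-1}S^2,\ Q_{[k]}\le c_kS^2\}.
$$
Second, it can be declared smaller than a member of $G$ although $H_G$ is retained. Call this event $\mathcal W$. Every true hypothesis is indexed by a subset of $G$, so
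$$
\mathrm{CER}(\mu^\delta)=\alpha-\mathbb P(\mathcal R)+\mathbb P(\mathcal W). \tag{2.3}
$$
Control thus depends on which of two rare events is the more likely.

## 3. Methodology

### 3.1 A necessary and sufficient condition

Call $x\in\mathbb R^k$ a *witness* if, for some $j\in G$ with $\{j,k\}\in\mathcal J$,
$$
\bar x_G<x_k<x_j,\qquad Q_G(x)\le c_{k-1},\qquad Q_J(x)>c_{|J|}\ \text{ for all }J\supseteq\{j,k\}. \tag{3.1}
$$
At a witness, $G$ passes its F test and group $k$ lies above the pooled mean of $G$. Nevertheless, group $k$ is declared smaller than group $j$.

**Theorem 1.** *Consider either procedure of Section 2.1, with any sample sizes and any $\nu\le\infty$.*

*(a) If there is no witness, then $\mathrm{CER}(\mu^\delta)\le\alpha$ for all $\delta>0$.*

*(b) If there is a witness, then $\mathrm{CER}(\mu^\delta)>\alpha$ for all sufficiently large $\delta$.*

The proof is in Section S.1. The theorem replaces a comparison of probabilities by a finite system of inequalities, so that one data vector suffices to refute control.

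### 3.2 Balanced designs

**Theorem 2.** *For every $\alpha\in(0,1)$ there is $k_0(\alpha)$ such that the following hold in balanced designs with $k\ge k_0(\alpha)$.*

*(a) For every $n\ge2$, and also for known variance, neither the multiple F test nor the closed F test with a control controls directional errors.*

*(b) Let $k$ be even, and let the multiple F test use the smaller levels $\alpha_p=1-(1-\alpha)^{p/k}$ for all $p$. It still fails to control directional errors, for known variance and for all sufficiently large $n$.*

The proof is in Section S.2. Part (a) uses the witness $(d,0,\dots,0,d/2)$, with $nd^2$ close to $k$. An F test of $k-1$ means tolerates one deviation of about $\sqrt k$ standard errors. A pairwise test detects a difference of order $\sqrt{\log k}$ standard errors. This leaves room for group $k$ between the bulk of $G$ and its outlier.

Part (b) shows that the failure is not caused by the choice $\alpha_{k-1}=\alpha$ in (2.1). Both parts also apply to any procedure that makes at least the same rejections. An example is Peritz's closed improvement of the multiple F test (Begun and Gabriel, 1981).

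### 3.3 Unbalanced designs

For $k=3$, the multiple F test is Fisher's least significant difference test, treated by Finner (1999). With unequal sample sizes, control fails for every larger $k$.

**Theorem 3.** *Let $k\ge4$, $n_1=1$, $n_2=\dots=n_k=n$ and $\delta_n=\sigma n^{-1/4}$. For the multiple F test,*
$$
\lim_{n\to\infty}\mathrm{CER}(\mu^{\delta_n})=\alpha+\mathbb P\big(Z>\sqrt{c_2},\ Z^2+V\le c_{k-1}\big)>\alpha. \tag{3.2}
$$
*Here $Z\sim N(0,1)$ and $V\sim\chi^2_{k-3}$ are independent, and $c_2,c_{k-1}$ are the critical values for $\nu=\infty$.*

The excess can be much larger for related procedures. Define the *multiple max-$t$ test* by the family and levels of the multiple F test, with local statistics
$$
M_J=\max_{i,j\in J}\frac{|X_i-X_j|}{S\,(1/n_i+1/n_j)^{1/2}}.
$$
Each $M_J$ is compared with its exact upper $\alpha_{|J|}$ quantile under $H_J$.

**Theorem 4.** *For the closed F test with a control, and for the multiple max-$t$ test,*
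$$
\liminf_{k\to\infty}\ \sup_{n_1,\dots,n_k,\ \mu}\mathrm{CER}(\mu)\ge1-(1-\alpha)^2 .
$$

Theorems 3 and 4 are proved in Sections S.3 and S.4. In the designs used for Theorem 4, type I errors and directional errors are asymptotically independent, and each uses the full level.

### 3.4 The balanced multiple range test

The counterexamples of Theorem 2 involve only two distinct means. No such counterexample exists for the balanced range test with known variance.

**Theorem 5.** *Let the design be balanced and $\sigma$ known. Let $r_2\le\dots\le r_k$, where $r_p$ is at least the upper $\alpha_p$ quantile of the range of $p$ independent standard normal variables, with $\alpha_p$ as in (2.1). Test all sets $J$, rejecting locally when the range of $\{\sqrt n\,X_i/\sigma:i\in J\}$ exceeds $r_{|J|}$. If the means take at most two values, then $\mathrm{CER}(\mu)\le\alpha$.*

The proof, in Section S.5, shows that the chance of a wrong direction decreases with the gap between the means at least as fast as the protection offered by the other groups.

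## 4. Numerical Examples

Take $\alpha=0.05$, a balanced design with $k=20$, and known variance. Consider
$$
\sqrt n\,x=(5.515,\,0,\dots,0,\,1.54).
$$
Then $\bar x_G<x_{20}<x_1$, and $Q_G(x)<28.82<c_{19}$. For $J\supseteq\{1,20\}$ with $|J|=p$,
$$
Q_J(x)=5.515^2+1.54^2-7.055^2/p .
$$
Table 1 compares this quantity with upper bounds for $c_p$ obtained from (2.2). We write $\chi^2_{d,a}$ for the upper $a$ quantile of $\chi^2_d$.

**Table 1.** Verification of (3.1) for twenty groups.

| $p$ | Lower bound for $Q_J(x)$ | Upper bound for $c_p$ |
|---|---|---|
| 2 | 7.90 | $\chi^2_{1,0.005}<7.88$ |
| 3–4 | 16.19 | $\chi^2_{3,0.005}<12.84$ |
| 5–9 | 22.83 | $\chi^2_{8,0.01}<20.10$ |
| 10–15 | 27.80 | $\chi^2_{14,0.025}<26.12$ |
| 16–17 | 29.67 | $\chi^2_{16,0.025}<28.85$ |
| 18 | 30.02 | $\chi^2_{18,0.045}<30$ |
| 19 | 30.16 | $\chi^2_{18,0.05}<28.87$ |
| 20 | 30.29 | $\chi^2_{19,0.05}<30.15$ |

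The row $p=18$ uses $\mathbb P(\chi^2_{18}>30)=\mathbb P\{\mathrm{Poisson}(15)\le8\}<0.038$. The other rows use standard tables.

Thus $x$ is a witness for both procedures, and both fail with twenty equal groups. All the inequalities are strict, so the same holds for estimated variance when $n$ is large.

For unbalanced designs at $\alpha=0.05$, the limit (3.2) is about $0.053$ for $k=4$ and $0.054$ for $k=5$. The lower bound in Theorem 4 is $0.0975$.

## 5. Discussion

We have shown that the multiple F test and the closed F test with a control do not control the combined error rate, even in the balanced normal one-way layout. A general directional theorem for closed tests is therefore impossible in this model. Theorems 2 and 5 show that the choice of local statistic matters.

The balanced counterexamples rest on very rare events, so we expect their excess over $\alpha$ to be numerically negligible. They show that the guarantee is false, and do not suggest that routine balanced analyses are seriously liberal. The large excess in Theorem 4 requires many groups and strong imbalance.

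Two questions are not settled here. First, our error rate counts the rejection of any true homogeneity hypothesis, as the type I guarantee of these procedures does. If only statements about pairs are counted, the error rate is smaller, and our examples do not show that it exceeds $\alpha$. Second, Theorem 5 does not cover the balanced range test with estimated variance or with three or more distinct means.

## 6. Supplementary Materials

We take $\sigma=1$ throughout.

### S.1 Proof of Theorem 1

Let $v=1/n_k+1/\sum_{i\in G}n_i$ and $T(x)=(x_k-\bar x_G)/\sqrt v$. Then
$$
Q_{[k]}(x)=Q_G(x)+T(x)^2 .
$$
Under $\mu^\delta$, the variable $T=T(X)$ is $N(\theta,1)$ with $\theta=\delta/\sqrt v$. The variable $T$, the residuals $(X_i-\bar X_G)_{i\in G}$ and $S$ are independent. The laws of the last two do not depend on $\theta$, and all decisions are functions of these three quantities. We write $\mathbb P_\theta$ for their joint law.

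**(a)** We condition on the sign of $T$, as in the conditional chi-square test of Al Mohamad et al. (2020).

Suppose that $T>0$ and $Q_G\le c_{k-1}S^2$. Then no true hypothesis is rejected. A directional error would make $X/S$ a witness, so none occurs. Also, nothing is rejected when $Q_{[k]}\le c_kS^2$. Hence
$$
\mathrm{CER}(\mu^\delta)\le\alpha\,\mathbb P_\theta(T>0)+\mathbb P_\theta\big(T\le0,\ Q_G+T^2>c_kS^2\big).
$$
Given $T\le0$, the density of $|T|$ relative to the half-normal density is proportional to $e^{-\theta t}$, which is decreasing. So $|T|$ is stochastically smaller than a half-normal variable. The last term is therefore at most $\alpha\,\mathbb P_\theta(T\le0)$, which proves (a).

**(b)** Let $x$ be a witness. After multiplying it by a number slightly less than one, we may assume that all inequalities in (3.1) are strict. Put $t_0=\{\max(c_k-c_{k-1},0)\}^{1/2}$. Since $Q_{[k]}(x)>c_k$, $Q_G(x)<c_{k-1}$ and $T(x)>0$, we have $T(x)>t_0$.

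Fix $t_1\in(t_0,T(x))$. Let $\mathcal E$ be the event that $X/S$ satisfies (3.1) strictly and $T/S>t_1$. It corresponds to a nonempty open set of values of $X/S$, so $\mathbb P_0(\mathcal E)>0$. Moreover, $\mathcal E\subseteq\mathcal W$.

Suppose first that $\nu<\infty$, and define
$$
W=(Q_G+T^2+\nu S^2)^{1/2},\qquad U=T/W,\qquad u(t)=\frac{t}{(t^2+c_{k-1}+\nu)^{1/2}} .
$$
The function $u$ is strictly increasing. Put $u_0=u(t_0)$ and $u_1=u(t_1)$, so that $u_1>u_0\ge0$.

* On $\mathcal R$ we have $|T|/S\le t_0$ and $Q_G/S^2>c_{k-1}$. Hence $U\le u_0$.
* On $\mathcal E$ we have $T/S>t_1$ and $Q_G/S^2<c_{k-1}$. Hence $U\ge u_1$.

Under $\mathbb P_0$, the variable $W$ is the length of a standard normal vector of dimension $k-1+\nu$. The variable $U$ and the events $\mathcal R$ and $\mathcal E$ depend only on the direction of this vector, which is independent of $W$. The likelihood ratio of $\mathbb P_\theta$ to $\mathbb P_0$ is $\exp(\theta UW-\theta^2/2)$.

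Let $g(a)=\mathbb E_0e^{aW}$, an increasing function. Then
$$
\mathbb P_\theta(\mathcal R)\le e^{-\theta^2/2}g(\theta u_0),\qquad
\mathbb P_\theta(\mathcal E)\ge e^{-\theta^2/2}\,\mathbb P_0(\mathcal E)\,g(\theta u_1).
$$
Two nondecreasing functions of $W$ have nonnegative covariance, so $g(\theta u_1)\ge g(\theta u_0)\,g(\theta(u_1-u_0))$. By (2.3),
$$
\mathrm{CER}(\mu^\delta)-\alpha\ \ge\ e^{-\theta^2/2}g(\theta u_0)\big\{\mathbb P_0(\mathcal E)\,g(\theta(u_1-u_0))-1\big\}.
$$
This is positive for large $\theta$, because $g(a)\to\infty$ as $a\to\infty$.

For $\nu=\infty$, the same argument applies with $W=1$, $U=T$ and $u(t)=t$. ∎

### S.2 Proof of Theorem 2

We use the following bounds of Laurent and Massart (2000, Lemma 1). For $y>0$,
$$
\mathbb P\big(\chi^2_d\ge d+2\sqrt{dy}+2y\big)\le e^{-y},\qquad \mathbb P\big(\chi^2_d\le d-2\sqrt{dy}\big)\le e^{-y}.
$$
In a balanced design $\nu\ge k$. For fixed $\varepsilon\in(0,1)$ and large $k$, it follows that $\mathbb P(S^2<1-\varepsilon)\le e^{-k\varepsilon^2/4}\le\alpha/(2k)$. Put $\ell=\log(2k/\alpha)$. By (2.2), which also holds for the levels in part (b),
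$$
c_p\le\frac{p+2\sqrt{p\ell}+2\ell}{1-\varepsilon}.
$$
Consequently, as $k\to\infty$ and uniformly in $\nu\ge k$,
$$
\max_{2\le p\le k}(c_p-p)\le o(k),\qquad \max_{2\le p\le20}c_p=O(\log k). \tag{S.1}
$$

**(a)** By the law of large numbers, $c_{k-1}/k\to1$, uniformly in $\nu\ge k$. Let
$$
\sqrt n\,x=(d,0,\dots,0,d/2),\qquad d^2=0.95k .
$$
For large $k$ we have $\bar x_G<x_k<x_1$ and $Q_G(x)<d^2<c_{k-1}$. If $J\supseteq\{1,k\}$ and $|J|=p$, then
$$
Q_J(x)=d^2\Big(\frac54-\frac9{4p}\Big).
$$
For $p<18$, this is at least $d^2/8$, which exceeds $c_p$ by (S.1). For $p\ge18$, it is at least $9d^2/8>1.06k$, which again exceeds $c_p$ by (S.1).

Thus $x$ is a witness with $j=1$, for both procedures. Theorem 1(b) completes the proof.

**(b)** Let $k=2m$. First assume known variance, and rescale so that the $X_i$ have variance one. Split $[k]$ into blocks $G_0$ and $G_1$ of size $m$, with means $0$ and $\delta$. Put
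$$
\Delta=\bar X_{G_1}-\bar X_{G_0},\qquad A=\{Q_{G_0}\le c_m,\ Q_{G_1}\le c_m\}.
$$
Then $\mathbb P(A)=(1-\alpha_m)^2=1-\alpha$, and $c_m=m+o(m)$.

Let $\mathcal R'$ be the event that $A$ fails but no true hypothesis is rejected. Let $\mathcal W'$ be the event that $A$ holds and a directional error occurs. Then
$$
\mathrm{CER}\ge\alpha-\mathbb P(\mathcal R')+\mathbb P(\mathcal W'). \tag{S.2}
$$

*Step 1: on $\mathcal R'$, $|\Delta|<1.5\sqrt m$ for large $m$.* Each block is contained in a set that passes its local test. By (S.1), both $Q_{G_0}$ and $Q_{G_1}$ are at most $2m+o(m)$.

One block, say $G_1$, has $Q_{G_1}>c_m$. A passing set containing it must then be $G_1\cup I$, where $I\subseteq G_0$ has size $j\ge1$. We have
$$
c_{m+j}\ge Q_{G_1\cup I}\ge c_m+\frac{mj}{m+j}\,(\bar X_{G_1}-\bar X_I)^2 .
$$
Hence $(\bar X_{G_1}-\bar X_I)^2\le(2/j)\{j+o(m)\}=o(m)$, uniformly in $j$. Also $j(\bar X_I-\bar X_{G_0})^2\le Q_{G_0}$. Together these give $|\Delta|\le(\sqrt2+o(1))\sqrt m$.

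*Step 2: $\mathcal W'$ contains a nonempty open set on which $\Delta>1.55\sqrt m$.* Work in units of $\sqrt m$. Place one member of $G_0$ at $0.95$ and the others at $0$. Place one member of $G_1$ at $0.65$ and the others at $1.6$. For large $m$, both blocks have $Q=0.9025(m-1)<c_m$, and $\Delta>1.55\sqrt m$.

Let $J$ contain the two displaced members, $l$ further members of $G_0$, and $l'$ further members of $G_1$. By symmetry we may assume $l\ge l'$.

* If $l<10$, then $|J|\le20$ and $Q_J\ge0.045m$.
* If $l\ge10$ and $l'=0$, then $|J|\le m+1$ and $Q_J\ge(1.325-1.6^2/12)\,m>1.1m$.
* If $l\ge10$ and $l'\ge1$, then $Q_J\ge(3.885-3.2^2/13)\,m>3m$.

In each case $Q_J>c_{|J|}$ by (S.1). The displaced pair is therefore declared different in the wrong direction. All the inequalities are strict, which proves the claim. Call the open set $\mathcal E'$, and take it to be invariant under common shifts of the data.

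*Step 3.* For events invariant under common shifts, the likelihood ratio against $\delta=0$ is $\exp(m\delta\Delta/2-m\delta^2/4)$. By Steps 1 and 2,
$$
\mathbb P(\mathcal W')-\mathbb P(\mathcal R')\ge e^{-m\delta^2/4}\Big\{\mathbb P_0(\mathcal E')\,e^{0.775\,m^{3/2}\delta}-e^{0.75\,m^{3/2}\delta}\Big\}.
$$
This is positive for large $\delta$, so (S.2) gives $\mathrm{CER}>\alpha$.

Finally, fix such a $\delta$ in units of the standard error and let $n\to\infty$. Then $S\to1$ in probability, and each $c_p$ converges to its known-variance value. The decisions depend on finitely many inequalities whose boundaries have probability zero. Hence the error rate converges to its known-variance value, and exceeds $\alpha$ for large $n$. ∎

### S.3 Proof of Theorem 3

As $n\to\infty$, we have $S\to1$ in probability, and the critical values converge to those for $\nu=\infty$. If $J$ contains $k$ and some $i\in\{2,\dots,k-1\}$, then
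$$
Q_J\ge n(X_k-X_i)^2/2\to\infty\quad\text{in probability},
$$
because $n\delta_n^2\to\infty$. In particular, $\mathbb P(\mathcal R)\to0$. Also $\mathbb P(X_i>X_k)\to0$ for these $i$.

Up to an event of vanishing probability, it follows that
$$
\mathcal W=\{X_1>X_k,\ Q_{\{1,k\}}>c_2S^2,\ Q_G\le c_{k-1}S^2\}.
$$
Put $Z=X_1$ and $V=Q_{\{2,\dots,k-1\}}$. They are independent, with the stated laws. We have
$$
X_1-X_k=Z+o_P(1),\qquad Q_{\{1,k\}}=Z^2+o_P(1),\qquad Q_G=Z^2+V+o_P(1).
$$
The limit in (3.2) now follows from (2.3).

The added probability is positive if $c_2<c_{k-1}$. For $k\ge4$,
$$
\mathbb P(\chi^2_{k-2}\le c_2)<\mathbb P(\chi^2_1\le c_2)^{k-2}=(1-\alpha)^{2(k-2)/k}\le1-\alpha=\mathbb P(\chi^2_{k-2}\le c_{k-1}),
$$
which gives that inequality. ∎

### S.4 Proof of Theorem 4

In both constructions, the first $k-2$ means are zero, $\mu_{k-1}=-\delta$ and $\mu_k=\delta$. Put $G'=\{1,\dots,k-2\}$.

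**Closed F test with a control.** Let $k\ge5$, $n_1=1$, $n_2=\dots=n_k=n$ and $\delta=n^{-1/4}$, and let $n\to\infty$. As in Section S.3, $Q_J\to\infty$ in probability whenever $J$ contains $k-1$ or $k$ together with another group of size $n$.

Put $Z=X_1$ and $V=Q_{\{2,\dots,k-2\}}\sim\chi^2_{k-4}$. In the limit, an error occurs in each of the following cases.

* If $Z^2+V>\chi^2_{k-3,\alpha}$, the true hypothesis $H_{G'}$ is rejected.
* If $Z^2>\chi^2_{1,\alpha}$, the control is declared larger than group $k$ or smaller than group $k-1$.

So the limiting probability of no error is at most
$$
\mathbb P\big(Z^2\le\chi^2_{1,\alpha},\ Z^2+V\le\chi^2_{k-3,\alpha}\big).
$$
By the central limit theorem, the conditional probability of the second event given $Z$ tends to $1-\alpha$ as $k\to\infty$. The bound therefore tends to $(1-\alpha)^2$.

**Multiple max-$t$ test.** Let $k$ be large, $r=\lceil k^{2/3}\rceil$ and $m=k-r-2$. Take $n_i=N^i$ for $i\le m$ and $n_i=N^{m+2}$ for $i>m$. Set $\delta=N^{-(m+1)/2}$ and let $N\to\infty$.

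Put $Z_i=\sqrt{n_i}\,(X_i-\mu_i)$, and let $R$ be the range of $Z_{m+1},\dots,Z_{m+r}$. The pairwise $t$ statistics behave as follows.

* The statistic comparing $i\le m$ with any $j>i$ equals $Z_i+o_P(1)$.
* The statistic comparing $k-1$ or $k$ with any other group $j>m$ diverges in absolute value.
* The largest statistic among the groups $m+1,\dots,m+r$ equals $R/\sqrt2+o_P(1)$.

All critical values remain bounded. The critical value for $G'$ converges to the solution $b$ of
$$
\{2\Phi(b)-1\}^m\,\mathbb P(R\le\sqrt2\,b)=(1-\alpha)^{(k-2)/k}. \tag{S.3}
$$
Now consider a set consisting of $l\ge1$ of the first $m$ groups and one of the groups $k-1$, $k$. Its critical value converges to the solution $a_l$ of
$$
\{2\Phi(a_l)-1\}^l=(1-\alpha)^{(l+1)/k}.
$$
The numbers $a_l$ increase with $l$.

If $Z_i>a_m$ for some $i\le m$, then in the limit every set containing $\{i,k\}$ is rejected, and group $i$ is wrongly declared larger than group $k$. The case $Z_i<-a_m$ is the same, with group $k-1$. If $R>\sqrt2\,b$, then in the limit the true hypothesis $H_{G'}$ is rejected.

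By independence and (S.3), the upper limit of the probability of no error is at most
$$
\mathbb P\Big(\max_{i\le m}|Z_i|\le a_m\Big)\,\mathbb P(R\le\sqrt2\,b)=\frac{(1-\alpha)^{(m+k-1)/k}}{\{2\Phi(b)-1\}^m}. \tag{S.4}
$$

Now let $k\to\infty$. We have $R/\sqrt{2\log r}\to2$ in probability, while $\mathbb P(R\le\sqrt2\,b)\ge1-\alpha$ by (S.3). Hence $b^2\ge(4-o(1))\log r$, and
$$
m\{1-\Phi(b)\}\le k\,r^{-2+o(1)}\to0 .
$$
Since $m/k\to1$, the right side of (S.4) tends to $(1-\alpha)^2$. ∎

### S.5 Proof of Theorem 5

If all means are equal, any error requires rejection of $H_{[k]}$, and the claim follows. Otherwise, rescale so that the $X_i$ have variance one. Let $G_1$ have $g$ members with mean $\delta>0$, and let $G_0$ have $h$ members with mean $0$. Put $r_1=0$.

Write $a,b$ for the minimum and maximum of $X$ over $G_1$, and $a',b'$ for those over $G_0$. Define
$$
A=\{b-a\le r_g,\ b'-a'\le r_h\},\qquad C=\{\max_iX_i-\min_iX_i\le r_k\},\qquad L=A\cap\{b'-a>r_k\}.
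$$
The probability of $A$ does not depend on $\delta$. By (2.1), $\mathbb P(A)\ge1-\alpha$ and $\mathbb P_0(C)\ge1-\alpha$.

*Step 1: no error occurs on $C\cup(A\setminus L)$.* On $C$ nothing is rejected, and on $A$ no true hypothesis is rejected. On $A\setminus L$, let $i\in G_0$ and $j\in G_1$ satisfy $X_i>X_j$.

* If $b'\le b$, then $G_1\cup\{i\}$ has range $b-a\le r_{g+1}$.
* If $a\ge a'$, then $G_0\cup\{j\}$ has range $b'-a'\le r_{h+1}$.
* Otherwise, the full set has range $b'-a\le r_k$.

In each case $H_{\{i,j\}}$ is retained. Therefore
$$
1-\mathrm{CER}\ge\mathbb P(A)-\mathbb P_\delta(L)+\mathbb P_\delta(C\setminus A). \tag{S.5}
$$

*Step 2: with $\lambda=\mathbb P_\delta(L)/\mathbb P_0(L)$, we have $\mathbb P_\delta(C\setminus A)\ge\lambda\,\mathbb P_0(C\setminus A)$.* For $g\ge2$ and $\rho\in\{r_h,r_k\}$, put
$$
\Gamma(\rho)=C\cap\{b-a>r_g,\ b'-a'\le\rho\}.
$$
The event $C\setminus A$ is the disjoint union of $\Gamma(r_k)$ and $C\cap\{b'-a'>r_h,\ b-a\le r_g\}$. The first part is empty if $g=1$, and the second is empty if $h=1$. The reflection $x\mapsto\delta-x$ interchanges the blocks, preserves $L$, and turns the second part into an event of the form $\Gamma(\rho)$. It therefore suffices to prove the inequality for $\Gamma(\rho)$.

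Let $\phi$ be the standard normal density, and put $I_{u,w}(y)=\Phi(w-y)-\Phi(u-y)$. We measure positions from $a$.

Integrating over $\beta=b'-a>r_k$ expresses $\mathbb P_\delta(L)$ as a positive mixture of the functions $F_0(\delta)=\int f_0(s+\delta)\psi_0(s)\,ds$, where
$$
f_0(y)=\phi(y)\,I_{0,r_g}(y)^{g-1},\qquad \psi_0(y)=\phi(\beta-y)\,I_{\beta-r_h,\beta}(y)^{h-1}.
$$

Similarly, integrate over $B=b-a\in(r_g,r_k]$ and $B'=b'-a\in(B-r_k,r_k]$. This expresses $\mathbb P_\delta\{\Gamma(\rho)\}$ as a positive mixture of the functions $F_1(\delta)=\int f_1(s+\delta)\psi_1(s)\,ds$, where
$$
f_1(y)=\phi(y)\,\phi(B-y)\,I_{0,B}(y)^{g-2},\qquad \psi_1(y)=\phi(B'-y)\,I_{l,B'}(y)^{h-1},
$$
and $l=\max(B-r_k,\,B'-\rho)$. Factors with exponent zero are read as one. Neither mixing measure depends on $\delta$.

The four functions $f_0,f_1,\psi_0,\psi_1$ are integrable and log-concave. The derivative of $\log I_{u,w}(y)$ is the mean of $N(y,1)$ truncated to $[u,w]$, minus $y$. It is nondecreasing in $u$ and in $w$, and a factor $\phi(w-y)$ corresponds to the case $u=w$. We have
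$$
B>r_g,\qquad B'<\beta,\qquad l<\beta-r_h .
$$
It follows that $f_1/f_0$ and $\psi_0/\psi_1$ are nondecreasing.

The likelihood ratio order is preserved under sums of independent variables with log-concave densities (Shaked and Shanthikumar, 2007, Theorem 1.C.9). Apply this to the densities proportional to $f_i(y)$ and $\psi_i(-y)$, whose convolution is proportional to $F_i$. It shows that $F_1/F_0$ is nondecreasing, so
$$
F_1(\delta)F_0(0)\ge F_1(0)F_0(\delta).
$$
Integrating over both mixing measures gives $\mathbb P_\delta\{\Gamma(\rho)\}\ge\lambda\,\mathbb P_0\{\Gamma(\rho)\}$.

*Step 3.* Raising all members of $G_1$ by the same amount cannot create the event $L$, so $0\le\lambda\le1$. Since $L\subseteq A\setminus C$,
$$
\mathbb P_0(L)-\mathbb P_0(C\setminus A)\le\mathbb P(A)-\mathbb P_0(C).
$$
Combining this with (S.5) and Step 2 yields
$$
1-\mathrm{CER}\ge(1-\lambda)\,\mathbb P(A)+\lambda\,\mathbb P_0(C)\ge1-\alpha. \qquad ∎
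$$
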